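\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\hdim}{dim_H}

\title[Hausdorff dimension and typical nonlinear projections]
{Hausdorff dimension and typical nonlinear projections of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

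\begin{document}

\begin{abstract}
We prove that a prevalent $C^1$ map from a Banach space to $\R^m$ sends a
given compact set of Hausdorff dimension $d$ to a set of dimension
$\min\{m,d\}$, which has interior points if $d>m$. The same is true for
Lipschitz maps on any metric space. For these maps, therefore, the thickness
exponent can be removed from the projection theorem of Ott, Hunt and Kaloshin.
For each $r>1$ the corresponding statement about $C^r$ maps fails in every
infinite dimensional Banach space.

As an application we find the exact loss of dimension in Hilbert space: the
optimal bound for $C^r$ maps and sets of thickness at most $\tau$ is
$\min\{m,\ d/\min\{r,1+\tau/2\}\}$.
\end{abstract}

\keywords{Hausdorff dimension, projection theorem, prevalence, thickness
exponent, ultrametric space, concentration of measure}

\maketitle

\section{Introduction}

Can the Hausdorff dimension of a compact subset $A$ of a Banach space be read
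off from its image under a typical map $f$ into $\R^m$? Our maps will be
Lipschitz, so $\hdim f(A)\le\min\{m,\hdim A\}$, and the question is whether
equality typically holds. In finite dimensional spaces it does, by theorems of
Marstrand, Kaufman and Mattila for orthogonal projections (see
\cite[Chapter 9]{Mat95}) and of Sauer and Yorke \cite{SY} for $C^1$ maps.

The infinite dimensional case arises when an attractor of an evolution equation
is observed through finitely many measurements. In 1999 Hunt and Kaloshin
\cite{HK} constructed, for each $d>0$, a compact set of dimension $d$ in
$\ell^2$ whose image under any bounded linear map into any $\R^m$ has dimension
less than $\min\{d,2\}$. Ott, Hunt and Kaloshin \cite{OHK} then proved that a
typical linear, $C^1$ or Lipschitz map on a Hilbert space satisfies
\begin{equation}\label{e:OHK}
\hdim f(A)\ge\min\Bigl\{m,\ \frac{\hdim A}{1+\tau(A)/2}\Bigr\},
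\end{equation}
where $\tau(A)$ is the thickness exponent (Definition~\ref{d:thick}). They also
considered Banach spaces, where Ott and Zhou \cite{OZ} later announced a bound
for typical $C^1$ maps in terms of the dual thickness of Robinson \cite{Rob};
see also \cite{OSZ}. All these bounds allow a loss as soon as the relevant
exponent is positive, and they say nothing if it is infinite. The known
examples concern linear maps, and to our knowledge it has remained open whether
a typical $C^1$ or Lipschitz map can lose any dimension at all.

We show that it cannot. (Prevalence and the function spaces are defined at the
end of this section.)

\begin{theorem}\label{t:main}
Let $A$ be a compact subset of a Banach space $B$. Then a prevalent
$f\in C^1(B,\R^m)$ satisfies
\[
\hdim f(A)=\min\{m,\hdim A\},
\]
and $f(A)$ has nonempty interior if $\hdim A>m$. The same holds for a prevalent
$f\in\Lip(X,\R^m)$ if $A$ is a compact subset of an arbitrary metric space $X$.
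\end{theorem}

The full statement (Theorem~\ref{t:general}) covers analytic sets and also
gives the dimension of fibers. Keleti, M\'ath\'e and Zindulka \cite{KMZ} proved
that when $\hdim A>m$ there \emph{exists} a Lipschitz map of $A$ onto an
$m$-dimensional cube; by Theorem~\ref{t:main} almost every Lipschitz map covers
a cube. For linear maps this is false already in the plane, where a set of
positive area can have all its projections without interior
\cite[Chapter 11]{Mat15}. The projection theorem for metric spaces of L\'opez,
Moreira and Silva \cite{LMS} is of a different kind, since it assumes that a
transversal family of maps is given.

In infinite dimensional spaces Theorem~\ref{t:main} holds for no higher
smoothness, and the loss can be found exactly.

\begin{theorem}\label{t:Cr}
Let $B$ be an infinite dimensional Banach space, $r\ge1$ and $0<d<\infty$. If
$A\subset B$ is a compact set of Hausdorff dimension $d$ and finite upper box
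dimension, then $\hdim f(A)\ge\min\{m,d/r\}$ for a prevalent
$f\in C^r(B,\R^m)$. For some such set $A$ we have $\hdim f(A)\le d/r$ for every
$f\in C^r(B,\R^m)$.
\end{theorem}

The condition on the box dimension is not needed in Hilbert space. It is needed
in general: in $\ell^1$, $c_0$ or $C[0,1]$ a compact set of large dimension can
be sent to a set of dimension zero by every $C^r$ map with $r>1$
(Theorem~\ref{t:lp}). We also show that Theorem~\ref{t:main} has no analogue
for measures (Theorem~\ref{t:measure}).

\begin{definition}[\cite{HK}]\label{d:thick}
For a compact subset $A$ of a Banach space let $n(\eps)$ be the least dimension
of a nonzero linear subspace that is within distance $\eps$ of every point of
$A$. The \emph{thickness exponent} of $A$ is
$\tau(A)=\limsup_{\eps\to0}\log n(\eps)/\log(1/\eps)$.
\end{definition}

In Section~\ref{s:exact} we combine our results with \eqref{e:OHK}. This gives
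the optimal bound in Hilbert space for every smoothness and every thickness,
and shows that \eqref{e:OHK} is sharp for $C^r$ maps when $r\ge1+\tau/2$. We
also obtain the optimal bound in $L^p$ for $1\le p<2$.

All Banach spaces are real. We give $\Lip(X,\R^m)$ the norm
$|f(x_0)|+\Lip(f)$, where $x_0\in X$ is fixed. For $r\ge1$ and
$n=\lfloor r\rfloor$ let $C^r(B,\R^m)$ consist of the $n$ times continuously
Fr\'echet differentiable maps for which
\[
\|f\|_r=\sum_{j=1}^n\sup_x\|f^{(j)}(x)\|
+\sup_{x\ne y}\frac{\|f^{(n)}(x)-f^{(n)}(y)\|}{\|x-y\|^{r-n}}<\infty;
\]
the last term is omitted if $r=n$. With the norm $|f(0)|+\|f\|_r$ this is a
Banach space. It contains the bounded linear maps and it shrinks as $r$ grows.
A subset of a Banach space $\cF$ is \emph{prevalent} \cite{HSY} if it contains
a Borel set $P$ for which there is a random element $g$ of $\cF$, with
compactly supported law, such that for every $f\in\cF$ almost surely
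$f+g\in P$. A countable intersection of prevalent sets is prevalent \cite{HSY}.
The letters $C$ and $c$ denote positive constants that may change from line to
line.

\section{Typical $C^1$ maps preserve dimension}\label{s:pos}

We shall find a large Cantor set in $A$ whose pieces are far apart, and move
these pieces independently by bump functions. We start from the following
combination of known results. An \emph{analytic} set is a continuous image of a
complete separable metric space, and an \emph{ultrametric} is a metric with
$u(x,y)\le\max\{u(x,z),u(z,y)\}$.

\begin{theorem}[Howroyd \cite{How}, Mendel and Naor \cite{MN}]\label{t:MN}
Let $A$ be an analytic subset of a metric space $(X,\varrho)$ and let
$0<t<\hdim A$. Then there are a compact set $Y\subset A$, an ultrametric $u$ on
$Y$, a Borel probability measure $\nu$ on $Y$ and a constant $L$ such that
$\varrho\le u\le L\varrho$ and $\nu(E)\le L(\diam E)^t$ for every Borel set
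$E\subset Y$.
\end{theorem}

Indeed, \cite{How}, applied in the completion of $A$, gives a compact subset of
dimension larger than $t$. By \cite[Theorem 1.4]{MN} this has a closed subset
$Y$, still of dimension larger than $t$, that is bi-Lipschitz equivalent to an
ultrametric space. Frostman's lemma \cite[Theorem 8.17]{Mat95} gives $\nu$. The
first two steps form the reduction used in \cite{KMZ}.

For smooth bump functions we need gaps that are much larger than the pieces. We
create them by pruning with the help of H\"older's inequality, a technique from
\cite{BLMN} and \cite{MN}.

\begin{lemma}\label{l:tree}
Let $A$ be an analytic subset of $(X,\varrho)$, $0<s<\hdim A$ and $G\ge1$. For
every sufficiently small $\delta>0$ there are a compact set $K\subset A$, a
Borel probability measure $\mu$ on $K$ and finite partitions
$\cQ_0,\cQ_1,\dots$ of $K$ into nonempty compact sets, each refining the
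previous one, with the following property. For each $Q\in\cQ_k$ there is a
number $\rho_Q\in[\delta^{k+1},\delta^k]$ such that
\begin{equation}\label{e:tree}
\diam Q\le\rho_Q,\qquad \dist(Q,K\setminus Q)\ge G\rho_Q,\qquad
\mu(Q)\le C\delta^{ks},
\end{equation}
where $C$ does not depend on $k$ or $Q$.
\end{lemma}

\begin{proof}
Choose $t\in(s,\hdim A)$ and an integer $h\ge2$ so that $\theta=1-1/h$
satisfies $\theta t\ge s$. Take $Y,u,\nu,L$ from Theorem~\ref{t:MN}. By passing
to a ball of positive measure and increasing $L$ we may assume that $u\le1$.
Let $\delta$ be so small that $\lambda=\delta^{1/h}<1/(GL)$. By a ball of
\emph{level} $j$ we mean a closed $u$-ball of radius $\lambda^j$. The balls of
one level form a finite partition of $Y$, and the balls of all levels form a
tree with root $Y$.

Fix a ball $P$ of level $kh$. For $0\le i<h$ call a family $\cS$ of balls of
level $(k+1)h$ inside $P$ \emph{$i$-thin} if any two members that lie in a
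common ball of level $kh+i$ also lie in a common ball of level $kh+i+1$. We
claim that for some $i$ there is an $i$-thin family with
\begin{equation}\label{e:thin}
\sum_{W\in\cS}\nu(W)^\theta\ge\nu(P)^\theta .
\end{equation}
Put $w_i(V)=\nu(V)^\theta$ for the balls $V\subset P$ of level $(k+1)h$. Going
up the tree, let $w_i(V)$ be the maximum of $w_i$ over the children of $V$ if
$V$ has level $kh+i$, and the sum of $w_i$ over the children otherwise. Then
$w_i(P)$ is the largest value of the left side of \eqref{e:thin} among the
$i$-thin families. So it is enough to prove that
$\prod_iw_i(V)\ge\nu(V)^{h-1}$ for all $V$. On level $(k+1)h$ we have equality.
If $V$ has level $kh+j$ and $W$ runs through its children, then H\"older's
inequality and induction give
\begin{align*}
\prod_iw_i(V)
&\ge\Bigl(\max_Ww_j(W)\Bigr)
\Bigl(\sum_W\prod_{i\ne j}w_i(W)^{\frac1{h-1}}\Bigr)^{h-1}\\
&\ge\Bigl(\sum_W\prod_iw_i(W)^{\frac1{h-1}}\Bigr)^{h-1}
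\ge\Bigl(\sum_W\nu(W)\Bigr)^{h-1}=\nu(V)^{h-1}.
\end{align*}
This proves the claim. Fix such an index $i(P)$ and family $\cS(P)$, omitting
the members of measure zero.

Let $\cP_0=\{Y\}$, $\cP_{k+1}=\bigcup_{P\in\cP_k}\cS(P)$ and
$K=\bigcap_k\bigcup\cP_k$. Define $\mu$ by giving $Y$ mass $1$ and dividing the
mass of each $P\in\cP_k$ among the balls $W\in\cS(P)$ in proportion to
$\nu(W)^\theta$. By \eqref{e:thin} and induction,
$\mu(P)\le\nu(P)^\theta\le C\delta^{ks}$ for all $P\in\cP_k$.

Let $\cQ_k$ consist of the nonempty sets $Q=K\cap V$, where $P\in\cP_k$ and
$V\subset P$ is a ball of level $kh+i(P)+1$. Put $\rho_Q=\lambda^{kh+i(P)+1}$.
These partitions are nested, and the first and third inequalities of
\eqref{e:tree} are clear. If $x\in Q$ and $y\in K\setminus Q$, then thinness
gives $u(x,y)>\rho_Q/\lambda$, so $\varrho(x,y)\ge G\rho_Q$.
\end{proof}

Members of different partitions $\cQ_k$ will be regarded as different even if
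they coincide as sets. We write $Q_k(x)$ for the member of $\cQ_k$ that
contains $x$.

\begin{definition}\label{d:adm}
Let $A\subset X$. A pair $(\cF,r)$ is \emph{admissible} for $A$ in the
following cases, where in (b)--(d) $X$ is a Banach space and $\cF=C^r(X,\R^m)$.
\begin{enumerate}
\item[(a)] $\cF=\Lip(X,\R^m)$ and $r=1$.
\item[(b)] $r=1$.
\item[(c)] $A$ has finite upper box dimension.
\item[(d)] $X$ has a \emph{$C^r$ bump function}, that is, some
$\psi\in C^r(X,\R)$ with bounded support equals $1$ on the unit ball.
\end{enumerate}
\end{definition}

Many Banach spaces, such as $\ell^1$, have no $C^1$ bump function (see
\cite{DGZ}). In cases (b) and (c) we therefore use the standard device of
replacing the norm by a smooth seminorm.

\begin{lemma}\label{l:bump}
Let $(\cF,r)$ be admissible for $A$, and apply Lemma~\ref{l:tree} with a large
enough $G$, depending only on $X$ and $r$. Then there are real functions
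$\varphi_Q$ on $X$ such that $\varphi_Q=1$ on $Q$, $\varphi_Q=0$ on
$K\setminus Q$, and
\[
\Bigl\|\sum_{Q\in\cQ_k}v_Q\varphi_Q\Bigr\|_{\cF}\le C(k+1)^r\delta^{-rk}
\]
for all $k$ and all vectors $v_Q\in[-1,1]^m$.
\end{lemma}

\begin{proof}
Fix $k$. It suffices to find functions $\varphi_Q$ $(Q\in\cQ_k)$ that equal $1$
on $Q$, have pairwise disjoint closed supports and satisfy the norm bound
individually. Indeed, then near each point at most one term of the sum is
nonzero, and an increment between two points involves at most two terms. Pick
$x_Q\in Q$, and note that
$\varrho(x_Q,x_{Q'})\ge G\max\{\rho_Q,\rho_{Q'}\}$ for $Q\ne Q'$. Fix a smooth
function $\chi:\R\to[0,1]$ that is $1$ on $(-\infty,2]$ and $0$ on
$[3,\infty)$.

In case (a) take $G=7$ and $\varphi_Q(x)=\chi(\varrho(x,x_Q)/\rho_Q)$. In case
(d) take $\varphi_Q(x)=\psi((x-x_Q)/\rho_Q)$ and $G=3R$, where $\psi$ is
supported in the ball of radius $R$ about $0$.

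In cases (b) and (c) take $G=7$. Choose functionals $\ell_1,\dots,\ell_N$ of
norm one, $N\le|\cQ_k|^2$, such that each difference $x_Q-x_{Q'}$ is normed by
one of them. Let $p$ be the least positive even integer with $2^p\ge N$, and
put
\[
q(x)=\Bigl(\sum_{i=1}^N\ell_i(x)^p\Bigr)^{1/p},\qquad
\varphi_Q(x)=\chi\bigl(q(x-x_Q)/\rho_Q\bigr).
\]
The seminorm $q$ is $C^\infty$ on $\{q>0\}$, and it satisfies
$q(x)\le2\|x\|$ and $q(x_Q-x_{Q'})\ge\|x_Q-x_{Q'}\|$. Hence the functions
$\varphi_Q$ are smooth, equal $1$ on $Q$ and have disjoint supports. Moreover
$\|\varphi_Q'\|\le C/\rho_Q$, whatever $N$ is. This settles (b).

In case (c) we have $p\le C(k+1)$, because the points $x_Q$ are
$\delta^{k+1}$-separated. For $1\le j\le p$ H\"older's inequality gives
\[
\|(q^p)^{(j)}\|\le p^j\sum_i|\ell_i|^{p-j}\le p^jN^{j/p}q^{p-j}
\le(2p)^jq^{p-j},
\]
and the derivatives of $q^p$ of higher order vanish. Applying the chain rule to
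$q=(q^p)^{1/p}$ we get $\|q^{(j)}\|\le C_jp^jq^{1-j}$, and so
$\|\varphi_Q^{(j)}\|\le C_j(p/\rho_Q)^j$ for every $j$. Interpolation between
$j=\lfloor r\rfloor$ and $j=\lfloor r\rfloor+1$ bounds the H\"older term. Thus
$\|\varphi_Q\|_r\le C(p/\rho_Q)^r$, as required.
\end{proof}

We can now prove the general form of our positive results. Random series along
a tree were used to study prevalent continuous maps by Balka, Darji and Elekes
\cite{BDE}, and random $C^r$ perturbations of subsets of the line by Ekstr\"om
\cite{Ek}. Part (i) uses Kaufman's energy method, and part (ii) uses a
concentration argument of the kind developed in \cite{SS}.

\begin{theorem}\label{t:general}
Let $A$ be an analytic subset of a metric space $X$ and let $(\cF,r)$ be
admissible for $A$. Then a prevalent $f\in\cF$ has the following properties.
\begin{enumerate}
\item[(i)] $\hdim f(A)\ge\min\{m,\hdim A/r\}$.
\item[(ii)] For every $t$ with $0<t<\hdim A-rm$ there is a nondegenerate cube
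in $\R^m$ such that $\hdim(A\cap f^{-1}(y))\ge t$ for all points $y$ of the
cube. In particular, $f(A)$ has nonempty interior if $\hdim A>rm$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we use Lemmas~\ref{l:tree} and~\ref{l:bump} and a number
$b>\delta^{-r}$. Let the vectors $\omega_Q$ be independent and uniformly
distributed in $[-1,1]^m$, and put
\[
g=\sum_{k=0}^\infty b^{-k}\sum_{Q\in\cQ_k}\omega_Q\varphi_Q .
\]
By Lemma~\ref{l:bump} the series converges in $\cF$, uniformly in $(\omega_Q)$.
So $g$ is a continuous function on a compact product of cubes, and its law has
compact support. Fix $f\in\cF$ and write $F=f+g$. On $K$ we have
\[
F(x)=f(x)+\sum_{k=0}^\infty b^{-k}\omega_{Q_k(x)}.
\]
For distinct $x,x'\in K$ let $k(x,x')$ be the least $k$ with
$Q_k(x)\ne Q_k(x')$.

(i) Fix $0<t<\min\{m,\hdim A/r\}$. Choose $s\in(rt,\hdim A)$, a small $\delta$,
and $b\in(\delta^{-r},\delta^{-s/t})$. If $k=k(x,x')$, then
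$F(x)-F(x')=v+b^{-k}\omega_{Q_k(x)}$, where $v$ is independent of
$\omega_{Q_k(x)}$. Since $t<m$, this gives $\E|F(x)-F(x')|^{-t}\le Cb^{kt}$. By
\eqref{e:tree} the diagonal is $\mu\times\mu$-null, and the pairs with
$k(x,x')=k$ have measure at most $C\delta^{ks}$. Hence
\[
\E\iint|F(x)-F(x')|^{-t}\,d\mu(x)\,d\mu(x')
\le C\sum_k(b^t\delta^s)^k<\infty .
\]
By Fatou's lemma the double integral is a lower semicontinuous function of
$F\in\cF$. So the maps for which it is finite form a prevalent Borel set. For
these maps $F(K)$ carries a measure of finite $t$-energy, whence
$\hdim F(A)\ge t$. Intersecting over rational $t$ we obtain (i).

(ii) It is again enough to treat a fixed $t$. Choose $s\in(rm+t,\hdim A)$ and
put
\[
b=\lfloor\delta^{-r}\rfloor+1,\qquad a=\lfloor\delta^{-t}\rfloor+1,\qquad
n=b^ma,\qquad \kappa=2^{-m-2}/n .
\]
Then $\kappa\ge2^{-2m-3}\delta^{rm+t}$, so we can fix $\delta$ so small that
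$\kappa>\delta^s$. Take further independent variables $\omega'_Q$, uniformly
distributed in $[-1,1]$, and define $H(x)=\sum_ka^{-k}\omega'_{Q_k(x)}$ on $K$.
If $k=k(x,x')$, then $\varrho(x,x')\ge\delta^{k+1}$, and so
\begin{equation}\label{e:H}
|H(x)-H(x')|\le4a^{-k}\le4\delta^{-t}\varrho(x,x')^t .
\end{equation}

We claim that almost surely the image of $K$ under $\Phi=(F,H)$ contains a box
in $\R^{m+1}$. Let $T$ be the diagonal matrix with entries
$1/b,\dots,1/b,1/a$, let $\zeta_Q=(\omega_Q,\omega'_Q)$, and put
\[
\Phi_k(x)=(f(x),0)+\sum_{j<k}T^j\zeta_{Q_j(x)}.
\]
Then $\Phi_k\to\Phi$ uniformly on $K$. The \emph{boxes of level $k$} are the
sets $T^k(z+[0,1)^{m+1})$ with $z\in\Z^{m+1}$. Each is the disjoint union of
$n$ boxes of level $k+1$, its children. Call a box $I$ of level $k$
\emph{heavy} if $\mu(\Phi_k^{-1}(I))\ge\kappa^k$. There are at most
$\kappa^{-k}$ of these. For all large $k$ there is at least one, because the
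sets $\Phi_k(K)$ lie in a fixed bounded set, which meets at most $Cn^k$ boxes
of level $k$.

Condition on the variables $\zeta_Q$ with $Q\in\cQ_0\cup\dots\cup\cQ_{k-1}$.
Let $I$ be a heavy box of level $k$ and $J$ one of its children. If
$\Phi_k(x)\in I$, then $\Phi_{k+1}(x)$ is uniformly distributed in
$\Phi_k(x)+T^k[-1,1]^{m+1}$. This set contains $I$, so $\Phi_{k+1}(x)\in J$
with probability exactly $2^{-m-1}/n=2\kappa$. Therefore
\[
Z=\sum_{Q\in\cQ_k}\mu\bigl(Q\cap\Phi_k^{-1}(I)\cap\Phi_{k+1}^{-1}(J)\bigr)
\]
has expectation at least $2\kappa^{k+1}$. The terms of $Z$ are independent and
lie in $[0,C\delta^{ks}]$. If $J$ is not heavy then $Z<\kappa^{k+1}\le\E Z/2$,
and by Chernoff's bound the probability of this is at most
$\exp(-c(\kappa/\delta^s)^k)$. Thus the probability that some heavy box of
level $k$ has a child that is not heavy is at most
\[
n\kappa^{-k}\exp\bigl(-c(\kappa/\delta^s)^k\bigr),
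\]
which is summable in $k$. By the Borel--Cantelli lemma there is almost surely a
box $I_0$ all of whose descendants are heavy. Each descendant of level $k$
meets $\Phi_k(K)$. Since $\Phi(K)$ is compact, it contains $I_0$, as claimed.

Write $I_0=I'\times I''$ with $I'\subset\R^m$. For every $y\in I'$ the set
$H(K\cap F^{-1}(y))$ contains the interval $I''$. By \eqref{e:H} the Hausdorff
content $\cH^t_\infty(K\cap F^{-1}(y))$ is then at least $\delta^t|I''|/4$. So
almost surely $F$ belongs to one of the countably many sets
\[
P_{I,\eps}=\{F\in\cF:\cH^t_\infty(K\cap F^{-1}(y))\ge\eps
\text{ for all }y\in I\},
\]
where $I$ is a nondegenerate rational cube and $\eps>0$ is rational. These sets
are closed. Indeed, the content can be computed with open covers, and if
$F_j\to F$ then any open set containing $K\cap F^{-1}(y)$ contains
$K\cap F_j^{-1}(y)$ for large $j$. Their union is therefore a prevalent Borel
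set, and its members satisfy (ii) for the given $t$.
\end{proof}

Cases (a) and (b) give Theorem~\ref{t:main}, and case (c) gives the first half
of Theorem~\ref{t:Cr}.

\begin{remark}
The almost sure statements about $f+g$ used nothing about $f$ except its
continuity on $K$. In particular, the same random perturbations work when $f$
is a $C^1$ map with unbounded derivative.
\end{remark}

\section{Large sets that all smooth maps make small}\label{s:neg}

This section shows that the bound $\hdim A/r$ of the previous section cannot be
improved, and that for $r>1$ some assumption such as (c) or (d) of
Definition~\ref{d:adm} is necessary. We prove the following two results.

\begin{theorem}\label{t:sharp}
Let $B$ be an infinite dimensional Banach space, $0<d<\infty$ and
$0<\tau\le\infty$. Then there is a compact set $A\subset B$ with $\hdim A=d$
and $\tau(A)\le\tau$ such that
\[
\hdim f(A)\le\frac{d}{\min\{r,1+\tau/2\}}
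\]
for all $m$, all $r\ge1$ and all $f\in C^r(B,\R^m)$. If $\tau<\infty$, then $A$
has finite upper box dimension.
\end{theorem}

Taking $\tau=2r$ we get the second half of Theorem~\ref{t:Cr}.

We say that $B$ \emph{contains the spaces $\ell_p^D$} if for every $D$ there is
a linear map $J:\ell_p^D\to B$ with $\|v\|/2\le\|Jv\|\le\|v\|$. By Dvoretzky's
theorem (see \cite{MS}) every infinite dimensional Banach space contains the
spaces $\ell_2^D$. Infinite dimensional $L^p$ spaces contain the spaces
$\ell_p^D$, while $c_0$ and $C[0,1]$ contain the spaces $\ell_1^D$.

\begin{theorem}\label{t:lp}
Suppose that $1\le p<2$ and that $B$ contains the spaces $\ell_p^D$. Then for
every $0<d<\infty$ there is a compact set $A\subset B$ with $\hdim A=d$ such
that $\hdim f(A)=0$ for all $m$, all $r>p$ and all $f\in C^r(B,\R^m)$.
\end{theorem}

Both sets are sums of finite sets placed at rapidly decreasing scales. Call a
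real function \emph{$(\ell,M)$-flat} on a finite set if it maps all but at most
$M$ of the points into one interval of length $\ell$.

\begin{lemma}\label{l:prod}
Let $0<d<\infty$ and $0<\rho_1<1$. For $k\ge1$ let $S_k$ be a
$\frac14$-separated subset of the closed unit ball of $B$ with $N_k\ge100^d$
points, and put
\[
\rho_{k+1}=\rho_kN_k^{-1/d},\qquad
A=\Bigl\{\sum_{k=1}^\infty\rho_ku_k:u_k\in S_k\Bigr\}.
\]
Then $A$ is compact and $\hdim A=d$. Let $f=(f_1,\dots,f_m)$ be a Lipschitz map
on $B$. Suppose that for all large $k$, all $z\in B$ and all $i$ the function
$u\mapsto f_i(z+\rho_ku)$ is $(\ell_k,M_k)$-flat on $S_k$, where $M_k\ge1$. If
$t>0$ and
\begin{equation}\label{e:crit}
\rho_k^{-d}\bigl(\ell_k^t+M_kN_k^{-t/d}\bigr)\to0,
\end{equation}
then $\hdim f(A)\le t$.
\end{lemma}

\begin{proof}
Compactness is clear. Fixing $u_1,\dots,u_k$ divides $A$ into
$N_1\cdots N_k=(\rho_1/\rho_{k+1})^d$ pieces of level $k$. As
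$\rho_{j+1}\le\rho_j/100$, each piece is within $2\rho_{k+1}$ of its center
$\sum_{j\le k}\rho_ju_j$, and distinct pieces are at least $\rho_k/5$ apart.
These covers show that $\hdim A\le d$. Consider the probability measure that
gives equal mass to the pieces of each level. A set $E$ with
$\rho_{k+1}/5\le\diam E<\rho_k/5$ meets at most one piece of level $k$, so its
measure is at most $(5\diam E/\rho_1)^d$. Hence $\hdim A=d$.

A piece of level $k-1$ with center $z$ consists of the pieces of level $k$ with
centers $z+\rho_ku$, $u\in S_k$. Apart from at most $mM_k$ exceptions, these are
all mapped by $f$ into one set of diameter at most $C(\ell_k+\rho_{k+1})$. The
image of each exceptional piece has diameter at most $C\rho_{k+1}$. Thus
$\cH^t_\infty(f(A))\le C\rho_k^{-d}(\ell_k^t+M_k\rho_{k+1}^t)$, which tends to
$0$ by \eqref{e:crit}.
\end{proof}

Concentration of measure makes a Lipschitz function almost constant on most of
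a sphere or a discrete cube. For Lemma~\ref{l:prod} this is not enough, since
the number of exceptions has to be a small power of the number of points. We
achieve this by passing to a random sample, using that there are relatively few
smooth functions.

\begin{lemma}\label{l:sample}
Let $\mathcal E$ be a finite nonempty family of measurable sets in a
probability space, each of measure at most $1/(eN)$, and let
$M\ge\log(4|\mathcal E|)$ be an integer. Choose $N$ independent random points.
With probability at least $3/4$ every member of $\mathcal E$ contains fewer
than $M$ of them.
\end{lemma}

\begin{proof}
For one set the probability of failure is at most
$\binom NM(eN)^{-M}\le e^{-M}$.
\end{proof}

\begin{lemma}\label{l:sphere}
Let $n$ and $\beta$ be positive integers and let $D$ be large enough, depending
only on them. Then every infinite dimensional Banach space $B$ has a
$D$-dimensional subspace whose unit ball contains a $\frac12$-separated set $S$
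of $D^\beta$ points with the following property. If $1\le r<n+1$,
$f\in C^r(B,\R)$, $\|f\|_r\le1$, $z\in B$ and $0<\rho\le1$, then
$u\mapsto f(z+\rho u)$ is
\[
\bigl(4\rho D^{-1/2}\log D+4\rho^r,\ D^{n+1}\bigr)\text{-flat on }S.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform probability measure on the unit sphere $\Sigma$ of
$\ell_2^D$. By L\'evy's inequality (see \cite{Led}) a $1$-Lipschitz function of
mean zero on $\Sigma$ exceeds $\eta$ in absolute value on a set of measure at
most $2e^{-cD\eta^2}$. Let $\cP$ consist of those such functions that are
restrictions of polynomials of degree at most $n$. This is the unit ball, for
the Lipschitz norm, of a space of dimension at most $(D+1)^n$. So it has a
$(1/D)$-net $\cN$ with at most $(3D)^{(D+1)^n}$ elements. Every member of $\cP$
is then uniformly within $2/D$ of a member of $\cN$.

Put $N=D^\beta$ and $\eta=D^{-1/2}\log D$. For large $D$ we have
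$2e^{-cD\eta^2}\le1/(eN)$ and $D^{n+1}\ge\log(4|\cN|)$, so
Lemma~\ref{l:sample} applies to the sets $\{|P|>\eta\}$, $P\in\cN$, with
$M=D^{n+1}$. The probability that two of the $N$ random points are at distance
less than $1$, that is, have inner product more than $1/2$, is at most
$2N^2e^{-cD/4}<1/2$. Hence there is a $1$-separated set $S'\subset\Sigma$ of
$N$ points such that each $P\in\cP$ satisfies $|P|\le\eta+2/D\le2\eta$ at all
but $D^{n+1}$ of its points.

Let $J:\ell_2^D\to B$ be given by Dvoretzky's theorem and put $S=J(S')$. By
Taylor's formula $|f(z+\rho Jv)-f(z)-\rho P(v)|\le2\rho^r$ for $v\in\Sigma$,
where
\[
P(v)=\sum_{j=1}^{\lfloor r\rfloor}\frac{\rho^{j-1}}{j!}
f^{(j)}(z)(Jv,\dots,Jv).
\]
Since $\|f\|_r\le1$, this polynomial is $1$-Lipschitz on the unit ball. After
subtracting its mean it belongs to $\cP$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
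First let $\tau<\infty$. Put $\gamma=1+\tau/2$ and $n=\lfloor\gamma\rfloor$,
and fix an integer $\beta>\gamma(d/\tau+n+1)$. Start with a small $\rho_1$.
Given $\rho_k$, let $S_k$ be the set of Lemma~\ref{l:sphere} for
$D_k=\lceil\rho_k^{-\tau}\rceil$, so that $N_k=D_k^\beta$. Let $A$ be the set
of Lemma~\ref{l:prod}.

If $4\rho_{k+1}\le\eps<4\rho_k$, then $A$ is covered by
$N_1\cdots N_k\le\rho_k^{-d}N_k\le C\eps^{-d-\beta\tau}$ sets of diameter at
most $\eps$. It also lies within $\eps$ of a subspace of dimension at most
$kD_k\le C\eps^{-\tau}\log(1/\eps)$. So $A$ has finite upper box dimension and
$\tau(A)\le\tau$.

Let $f\in C^r(B,\R^m)$. We may assume that $r\le\gamma$ and $\|f\|_r\le1$.
Since $\rho_kD_k^{-1/2}\le\rho_k^\gamma\le\rho_k^r$, we can take
$\ell_k=C\rho_k^r\log(1/\rho_k)$ and $M_k=D_k^{n+1}$ in Lemma~\ref{l:prod}. For
$t>d/r$ we have $\rho_k^{-d}\ell_k^t\to0$ and
\[
\rho_k^{-d}M_kN_k^{-t/d}\le D_k^{d/\tau+n+1-\beta/\gamma}\to0.
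\]
Hence $\hdim f(A)\le d/r$.

If $\tau=\infty$, then in the $k$-th step apply Lemma~\ref{l:sphere} with
$n=k$, $\beta=k^2$ and a sufficiently large $D_k\ge\rho_k^{-k}$. For fixed $r$
and large $k$ we can take $\ell_k=8\rho_k^r$ and $M_k=D_k^{k+1}$. Now
$\rho_k^{-d}M_kN_k^{-t/d}\le D_k^{d/k+k+1-k^2t/d}\to0$, so again
\eqref{e:crit} holds for every $t>d/r$.
\end{proof}

For Theorem~\ref{t:lp} we replace the sphere by the cube $\Omega=\{-1,1\}^D$
with its uniform measure. Let $1\le p\le2$, let $J:\ell_p^D\to B$ be as above,
and write $U(x)=D^{-1/p}Jx$. If two points of $\Omega$ differ in $\lambda D$
coordinates, then the distance of their images under $U$ is between
$\lambda^{1/p}$ and $2\lambda^{1/p}$. We use two standard facts (see
\cite{Led}). First, the points that differ from a given one in fewer than $D/4$
coordinates form a set of measure at most $e^{-D/8}$. Second, by concentration
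on the cube there is an absolute constant $c_0>0$ such that for every
$1$-Lipschitz $f:B\to\R$
\begin{equation}\label{e:cube}
\mathbb P\bigl(|f\circ U-\operatorname{median}(f\circ U)|>\eps\bigr)
\le4\exp(-c_0\eps^{2p}D).
\end{equation}

The next lemma is related to the classical fact that $\ell^p$, $1\le p<2$, has
no bump function of smoothness higher than $p$ (see \cite{DGZ}). Its proof uses
Lindeberg's replacement method.

\begin{lemma}\label{l:cube}
Let $1\le p<r<2$ and $0<\eps<1$, and suppose that $B$ contains the spaces
$\ell_p^D$. Then the unit ball of $B$ contains arbitrarily large finite
$\frac14$-separated sets $S$ on which every $f\in C^r(B,\R)$ with
$\|f\|_r\le1$ is $(6\eps,|S|^\eps)$-flat.
\end{lemma}

\begin{proof}
We may assume that $f(0)=0$. Fix $\alpha>0$ so small that for large $D$ both
$e^{-D/8}$ and the right side of \eqref{e:cube} are at most $e^{-3\alpha D}$.
Then fix an integer $L\ge2$ with $2\log(eL)/L<\alpha\eps$. Let $W$ be the set
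of vectors in $\{-L,0,L\}^D$ with at most $2D/L$ nonzero coordinates, so that
$|W|\le(eL)^{2D/L}$. We show that the values of $f$ on $U(W)$ almost determine
its values on $U(\Omega)$.

Let $\xi_1,\dots,\xi_D$ be independent, equal to $L$ with probability $1/L$ and
to $0$ otherwise. For $x\in\Omega$ put $\xi x=(\xi_ix_i)_i$. Replace the
coordinates $x_i$ by $\xi_ix_i$ one at a time. Each step adds to the argument
$w$ of $f$ a vector $v$ that is independent of $w$, has mean zero and has norm
at most $LD^{-1/p}$. As $|f(w+v)-f(w)-f'(w)v|\le\|v\|^r$, we get
\[
|\E f(U(\xi x))-f(U(x))|\le L^rD^{1-r/p}.
\]
The right side tends to $0$ as $D\to\infty$, and so does the probability that
$\xi x\notin W$. Also $|f(U(\xi x))|\le L$. Hence, for large $D$, two of our
functions that differ by at most $\eps$ on $U(W)$ differ by at most $2\eps$ on
$U(\Omega)$. Their values on $U(W)$ lie in $[-L,L]$. So there is a family $\cN$
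of at most $(3L/\eps)^{|W|}$ of them such that each $f$ is within $2\eps$ of a
member of $\cN$ on $U(\Omega)$.

Let $N=\lfloor e^{\alpha D}\rfloor$. By the choice of $L$ we have
$M=\lceil\log(4|\cN|)\rceil\le N^\eps$ for large $D$. Apply
Lemma~\ref{l:sample} to the sets in \eqref{e:cube} for $f\in\cN$. The
probability that two of the $N$ random points differ in fewer than $D/4$
coordinates is at most $N^2e^{-3\alpha D}<1/2$. Thus we obtain a
$\frac14$-separated set $S\subset U(\Omega)$ of $N$ points on which every
member of $\cN$ is $(2\eps,M)$-flat. Then every $f$ is $(6\eps,M)$-flat on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lp}]
Let $r_k\in(p,2)$ decrease to $p$ and let $\rho_1=1/2$. Given $\rho_k$, let
$S_k$ be the set of Lemma~\ref{l:cube} for $r_k$ and $\eps_k=\rho_k^k$, chosen
so that $N_k\ge\max\{100^d,\rho_k^{-k}\}$. Let $A$ be the set of
Lemma~\ref{l:prod}.

Let $r>p$ and $f\in C^r(B,\R^m)$; we may assume that $\|f\|_r\le1/3$. Then
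$\|f\|_{r_k}\le1$ as soon as $r_k\le r$, and the same bound holds for the
functions $u\mapsto f_i(z+\rho_ku)$. So we can take $\ell_k=6\rho_k^k$ and
$M_k=N_k^{\eps_k}$. For every $t>0$ we have $\rho_k^{-d}\ell_k^t\to0$ and
$\rho_k^{-d}M_kN_k^{-t/d}\le N_k^{d/k+\eps_k-t/d}\to0$. Hence $\hdim f(A)=0$.
\end{proof}

The question of the introduction is also asked for measures in \cite{OHK} and
\cite{OSZ}. There the answer is negative even for Lipschitz maps. In
particular, Theorem~\ref{t:main} could not have been proved by applying the
energy method to an arbitrary Frostman measure on $A$.

\begin{theorem}\label{t:measure}
Every infinite dimensional Banach space $B$ carries a compactly supported Borel
probability measure $\mu$ with the following properties. For every $s>0$ there
is a constant $C_s$ with $\mu(E)\le C_s(\diam E)^s$ for all Borel sets $E$, but
the image of $\mu$ under any Lipschitz map $f:B\to\R^m$ is concentrated on a
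set of Hausdorff dimension zero.
\end{theorem}

\begin{proof}
Let $D_1=1$ and $D_k=2^{k(D_1+\dots+D_{k-1})}$. Let $u_1,u_2,\dots$ be
independent, with $u_k$ uniformly distributed on the set $U(\Omega)$ that
belongs to $p=2$ and $D=D_k$. Let $\mu$ be the law of $x=\sum_k2^{-k}u_k$. By
conditioning on all terms but the $k$-th we see that a set of diameter less
than $2^{-k-1}$ has measure at most $e^{-D_k/8}$. This gives the first
property.

By \eqref{e:cube} a $1$-Lipschitz function of $u_j$ has variance at most
$CD_j^{-1/2}$. Summing over martingale differences, we find that the
conditional variance of each coordinate of $f(x)$, given $u_1,\dots,u_{k-1}$,
is at most $C\sum_{j\ge k}4^{-j}D_j^{-1/2}\le C4^{-k}D_k^{-1/2}$. By
Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $f(x)$ is
within $D_k^{-1/4}$ of its conditional mean for all large $k$. This mean takes
at most $D_k^{1/k}$ values. The points that lie within $D_k^{-1/4}$ of one of
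these values for all large $k$ form a set of Hausdorff dimension zero.
\end{proof}

\section{The exact loss of dimension}\label{s:exact}

The precise form of \eqref{e:OHK} is the following.

\begin{theorem}[Ott, Hunt and Kaloshin \cite{OHK}]\label{t:OHK}
Let $A$ be a compact subset of a Hilbert space with $\tau(A)<\infty$. Let $\cF$
be a Banach space of locally Lipschitz maps into $\R^m$ that contains the
bounded linear maps. Then \eqref{e:OHK} holds for a prevalent $f\in\cF$.
\end{theorem}

We call $t$ the \emph{optimal bound} for a space of maps and a class of sets if
two conditions hold: for each set $A$ of the class a prevalent map satisfies
$\hdim f(A)\ge t$, and for some set $A$ of the class every map satisfies
$\hdim f(A)\le t$.

With $\chi$ as in the proof of Lemma~\ref{l:bump}, the function
$\chi(\|x\|^2)$ on a Hilbert space is a $C^r$ bump function for every $r$. So
Theorems~\ref{t:general} and~\ref{t:OHK} give the lower bound in the next
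statement, and Theorem~\ref{t:sharp} gives the example.

\begin{corollary}\label{c:hilbert}
Let $B$ be an infinite dimensional Hilbert space, $r\ge1$, $0<d<\infty$ and
$0<\tau\le\infty$. For $C^r(B,\R^m)$ and the compact sets with $\hdim A=d$ and
$\tau(A)\le\tau$ the optimal bound is
\[
\min\Bigl\{m,\ \frac{d}{\min\{r,\,1+\tau/2\}}\Bigr\}.
\]
\end{corollary}

Thus, in the worst case, nonlinear maps do better than \eqref{e:OHK} only if
their smoothness is below $1+\tau/2$.

In $L^p$ with $1<p<2$ the derivative of $\|x\|^p$ is
$p|x|^{p-1}\operatorname{sgn}x$, which is a $(p-1)$-H\"older function of $x$
with values in the dual space. Hence $\chi(\|x\|^p)$ is a $C^p$ bump function.
Theorems~\ref{t:general}, \ref{t:sharp} and~\ref{t:lp} now give a complete
answer in these spaces and in $L^1$.

\begin{corollary}\label{c:Lp}
Let $B$ be an infinite dimensional $L^p$ space with $1\le p<2$, and let
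$0<d<\infty$. For $C^r(B,\R^m)$ and the compact sets with $\hdim A=d$ the
optimal bound is
\begin{itemize}
\item $\min\{m,d/r\}$ if $1\le r\le p$, and
\item $0$ if $r>p$.
\end{itemize}
\end{corollary}

\section{Questions for further work}

Our results leave two natural questions unanswered.

1. For which Banach spaces is there an $r>1$ such that the optimal bound for
$C^r$ maps and all compact sets of a given positive dimension is positive?
Superreflexive spaces have this property by Theorem~\ref{t:general}, because
they have a $C^r$ bump function for some $r>1$ (see \cite{DGZ}). Spaces that
contain the spaces $\ell_1^D$ do not have it, by Theorem~\ref{t:lp}. We do not
know whether the property characterizes superreflexivity.

2. The sets of Theorem~\ref{t:sharp} have finite upper box dimension when
$\tau<\infty$, but it is much larger than their Hausdorff dimension. In the
linear examples of \cite{HK} the two dimensions are equal. What is the optimal
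bound for $C^r$ maps and compact subsets of Hilbert space whose Hausdorff and
upper box dimensions both equal $d$?

\end{document}
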